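# A short proof of the Küchle–Steffens bounds for Seshadri constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Küchle and Steffens showed that, at a very general point, a nef and big line bundle $L$ admits either a divisor with an isolated singularity of high multiplicity or a subvariety of small degree. They deduced lower bounds for Seshadri constants. We prove both results, with their exact constants and in slightly stronger form, using a single linear system $|kL|$. The two main steps each consist of differentiating a linear relation. The proof needs no Fujita approximation, resolution of singularities, adjoint linear systems or asymptotic base loci.

## 1. Introduction

Varieties are irreducible and defined over $\mathbb C$. A *general* point lies in a dense Zariski open set. A *very general* point lies outside a countable union of proper subvarieties.

Let $L$ be a nef line bundle on a projective variety $X$ of dimension $n$. Its Seshadri constant at $x$ is
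$$\varepsilon(L,x)=\inf_{C\ni x}\frac{L\cdot C}{\operatorname{mult}_xC},$$
the infimum being over irreducible curves. Write $N=L^n$. When $N>0$, put
$$\varphi_c(t)=N\Bigl(1-\bigl(1-t^n/N\bigr)^{c/n}\Bigr)\qquad(1\le c\le n-1,\quad 0\le t\le N^{1/n}).$$
This function is increasing in $t$, and
$$\varphi_c(t)<t^n\qquad\text{for }0<t^n<N.\tag{1}$$

The two main results of Küchle and Steffens are as follows.

**Theorem A** [KS, Theorem 2.1]. *Let $X$ be smooth and $L$ nef and big. Let $0=\beta_1<\dots<\beta_{n+1}=\alpha$ be rational numbers with $\alpha^n<L^n$, and let $x$ be very general. Then either*

*(a) for some $k\gg0$, a divisor in $|kL|$ has an isolated singularity of multiplicity at least $k(\beta_{n+1}-\beta_n)$ at $x$; or*

*(b) some subvariety $V\ni x$ of codimension $c$, with $1\le c\le n-1$, satisfies*
$$L^{n-c}\cdot V\le\frac{\varphi_c(\alpha)}{(\beta_{c+1}-\beta_c)^c}.$$

**Theorem B** [KS, Theorem 3.4]. *Let $L$ be nef on a projective variety $X$ of dimension $n$. Let $\varepsilon>0$ be real, let $\alpha_1,\dots,\alpha_n>0$ be rational, and put $\gamma=1+\alpha_1+\dots+\alpha_{n-1}$. Suppose that every subvariety $V$ of dimension $d$, $1\le d\le n$, through a very general point satisfies*
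$$L^d\cdot V\ge\frac{\varepsilon^d\gamma^n}{\alpha_d^{\,n-d}}.$$
*Then $\varepsilon(L,x)\ge\varepsilon$ for general $x$.*

### Previous work

For nef and big $L$ and very general $x$, Ein, Küchle and Lazarsfeld [EKL] proved $\varepsilon(L,x)\ge1/n$. Nakamaye [Na] improved this, and Ballaÿ [Ba] obtained $(n+1)^{1/n-1}$. These universal bounds are better than the one given by Theorem B. They do not contain Theorems A and B, which give bounds close to the optimal value $N^{1/n}$ when proper subvarieties have large degree.

The proof in [KS] builds on [EKL] and [ELN]. It studies the multiplicity loci of families of divisors in $|kL|$, shows that they stabilize as $k\to\infty$, and applies a gap lemma. It then resolves a base locus by smooth blow-ups and adapts the proof of Fujita's approximation theorem [Fj]. Theorem B is deduced by means of a vanishing theorem, jets of adjoint bundles and a rescaling argument.

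I know of no later proof of these theorems. The first part of the argument can now be shortened with the asymptotic base loci of Ambro and Ito [AI], as Ballaÿ did for the argument of [EKL]. That route still uses Fujita approximation to reach the constant $\varphi_c$.

### What is new

We prove the following statement directly.

**Theorem 1.** *Let $L$ be a nef line bundle on a projective variety $X$ of dimension $n$. Let $0<t_1<\dots<t_n$ be real numbers with $t_n^n<L^n$. For every sufficiently large $k$ there is a smooth dense open set $U\subset X$ for which one of the following holds.*

*(a) Every $x\in U$ is an isolated base point of the system of divisors in $|kL|$ with multiplicity at least $kt_1$ at $x$.*

*(b) Every $x\in U$ lies on a subvariety $V$ of dimension $d$, with $1\le d\le n-1$, such that*
$$(t_{d+1}-t_d)^{n-d}\,(L^d\cdot V)\le\varphi_{n-d}(t_{d+1}).$$

This strengthens Theorem A: the point is general, $X$ may be singular, and $\varphi_c(\alpha)$ improves to $\varphi_c(\alpha-\beta_c)$. The main contribution is the proof, which makes three simplifications.

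- Differentiation of families of divisors becomes an inclusion between osculating spaces of one linear system (Lemma 2). Nothing has to stabilize in $k$.
- Fujita approximation is replaced by a count of lattice cubes, which gives an explicit inequality for any single linear system (Lemma 3). I have not found this argument in the literature.
- Alternative (a) bounds the Seshadri constant straight from its definition.

We use basic intersection theory [Fu], Bertini's theorem, and semicontinuity of fibre dimension. The only other inputs are two textbook facts, both also used in [KS]. For nef line bundles $M,H$ on a projective variety of dimension $n$:

- **(RR)** $h^0(\ell M)=\ell^nM^n/n!+O(\ell^{n-1})$ [La, Corollary 1.4.41].
- **(Hodge)** $M^d\cdot H^c\ge(M^n)^{d/n}(H^n)^{c/n}$ when $c+d=n$ [La, Theorem 1.6.1].

## 2. Three lemmas on a linear system

Let $M$ be a line bundle on $X$, and let $W\subset H^0(X,M)$ be a subspace of dimension $r\ge1$. For a smooth point $x$, let $W_m(x)\subset W$ be the subspace of sections vanishing to order at least $m$ at $x$. We write $\operatorname{Bs}$ for the set of common zeros.

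Choose a smooth dense affine open set $U_0\subset X$ with a trivialization of $M$, and with functions $z_1,\dots,z_n$ whose differentials form a frame. Let $\partial_1,\dots,\partial_n$ be the dual derivations. A basis of $W$ becomes a map $f:U_0\to\mathbb C^r$, and the elements of $W$ are the functions $\lambda\circ f$ with $\lambda$ a linear form. Define the osculating spaces
$$T_m(x)=\operatorname{span}\{\partial^bf(x):b\in\mathbb N^n,\ |b|<m\}\subset\mathbb C^r,$$
where $\mathbb N=\{0,1,2,\dots\}$. Then $W_m(x)$ is the annihilator of $T_m(x)$. In particular, for $x,y\in U_0$,
$$y\in\operatorname{Bs}W_m(x)\iff f(y)\in T_m(x).$$

### Differentiation

The first lemma is a form of the differentiation principle of [EKL, Proposition 2.3]. An asymptotic version is in [AI]; see also [Ba, Lemma 1.2].

**Lemma 2.** *There is a dense open set $U\subset U_0$ such that, for all integers $m\ge1$ and $j\ge0$:*

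*(i) the local dimension $\dim_x\operatorname{Bs}W_m(x)$ is independent of $x\in U$;*

*(ii) if $x,y\in U$ and $y\in\operatorname{Bs}W_m(x)$, then $W_{m+j}(x)\subset W_{j+1}(y)$.*

*Proof.* At any given point, $T_m(x)=\mathbb C^r$ for large $m$, and this is an open condition. So after shrinking $U_0$ we may assume that each $\dim T_m(x)$ is independent of $x$. Each condition $\partial^af(y)\in T_m(x)$ is then closed in $U_0\times U_0$. In particular, the sets
$$Z_m=\{(x,y)\in U_0\times U_0:f(y)\in T_m(x)\}$$
are closed, and only finitely many of them are distinct.

The number in (i) is the local fibre dimension at $(x,x)$ of the first projection $Z_m\to U_0$. By semicontinuity, (i) holds on a dense open set $U$. Shrink $U$ so that it misses the image, under the second projection, of every component of every $Z_m$ on which that projection is not dominant.

A pair $(x,y)$ as in (ii) now lies on a component $Z$ of $Z_m$ with projections $\xi,\eta:Z\to U_0$, where $\eta$ is dominant. Let $K=\mathbb C(Z)$, and let $S_\ell\subset K^r$ be the $K$-span of the vectors $(\partial^bf)\circ\xi$ with $|b|<\ell$. By the definition of $Z_m$,
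$$f\circ\eta\in S_m.$$

Every $\mathbb C$-derivation $\theta$ of $K$ maps $S_\ell$ into $S_{\ell+1}$, by the Leibniz rule and the chain rule
$$\theta(g\circ\xi)=\sum_i\theta(z_i\circ\xi)\cdot(\partial_ig)\circ\xi .$$
Since $\eta$ is dominant, it embeds $\mathbb C(X)$ in $K$. In characteristic zero each $\partial_i$ extends along this embedding to a derivation of $K$. Applying these extensions repeatedly to $f\circ\eta$ gives
$$(\partial^af)\circ\eta\in S_{m+j}\qquad\text{for }|a|\le j.$$
Thus $T_{j+1}(y)\subset T_{m+j}(x)$ at a general point $(x,y)$ of $Z$, and by closedness at every point of $Z$. Taking annihilators gives (ii). ∎

### The moving part

Let $\pi:X'\to X$ be the blow-up of the base ideal of $W$, with exceptional Cartier divisor $F$. The *moving part* of $W$ is $H=\pi^*M-F$. The space $W$ embeds in $H^0(X',H)$ and generates $H$, so $H$ is nef. Fix a very ample line bundle $A$ on $X$.

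**Lemma 3.** *With $w=M\cdot A^{n-1}$,*
$$\frac{H^n}{n!}\ \ge\ \dim W-n(w+1)^{n-1}.$$

*Proof.* Order $\mathbb N^n$ by total degree and then lexicographically. This order $\prec$ is compatible with addition. Choose $y\in U_0$ very general, so that every finite set of the vectors $\partial^bf$ has the same rank at $y$ as over $\mathbb C(X)$.

Let $\Gamma\subset\mathbb N^n$ be the set of lowest exponents of the Taylor series at $y$ of nonzero elements of $W$. Gaussian elimination gives $|\Gamma|=\dim W$. An exponent $a$ lies in $\Gamma$ exactly when some linear form kills all $\partial^bf(y)$ with $b\prec a$ but does not kill $\partial^af(y)$. By the choice of $y$,
$$a\notin\Gamma\iff\partial^af=\sum_{b\prec a}g_b\,\partial^bf\quad\text{for some }g_b\in\mathbb C(X).$$
Applying $\partial_i$ to such a relation gives a relation of the same kind for $a+e_i$, where $e_i$ is the $i$-th unit vector. Hence $\Gamma$ is closed under decreasing coordinates.

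Let $\Gamma^+$ consist of the elements of $\Gamma$ with all coordinates positive. A nonzero section of $M$ has order at most $w$ at $y$, as one sees by intersecting its divisor with $n-1$ general members of $|A|$ through $y$. So $\Gamma\subset\{0,\dots,w\}^n$, and
$$|\Gamma^+|\ge\dim W-n(w+1)^{n-1}.$$

For $a\in\Gamma^+$, the unit cube $a-\{0,1\}^n$ lies in $\Gamma$. Therefore every point of the cube
$$\ell a-\{0,\dots,\ell-1\}^n$$
is a sum of $\ell$ elements of $\Gamma$, and so is the lowest exponent of a product of $\ell$ elements of $W$. These cubes are disjoint for distinct $a$, and sections with distinct lowest exponents are linearly independent. Hence
$$h^0(X',\ell H)\ge\ell^n|\Gamma^+|\qquad\text{for all }\ell\ge1.$$
By (RR), $H^n/n!\ge|\Gamma^+|$. ∎

Counting sections by lowest exponents is Okounkov's method. In [LM] and [KK] it is combined with Khovanskii's theorem on semigroups to prove Fujita approximation. The closure property of $\Gamma$ is familiar from generalized Wronskians [Wa]; see [FL] for a counterpart for Newton–Okounkov bodies. The observation here is that this property makes semigroup theory unnecessary.

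### Bézout's inequality

The last lemma is standard in substance; compare [KS, §2.5]. We include a proof that needs no resolution.

**Lemma 4.** *Suppose $M$ is nef. Let $V$ be an irreducible component of $B=\operatorname{Bs}W$ that meets the smooth locus of $X$, and put $d=\dim V$, $c=n-d$. If every element of $W$ vanishes to order at least $q\ge1$ at the general point of $V$, then*
$$q^c\,(M^d\cdot V)\le M^n-(M^n)^{d/n}(H^n)^{c/n}.$$

*Proof.* Take general $s_1,\dots,s_c\in W$, with divisors $D_i\in|M|$ on $X$ and $H_i\in|H|$ on $X'$. Since $W$ generates $H$, each intersection $H_1\cdots H_i$ is proper and has no component in $F$. Put $Y_0=[X]$ and $Y_i=\pi_*(H_1\cdots H_i)$. As $\pi$ is an isomorphism over $X\setminus B$,
$$D_i\cdot Y_{i-1}=Y_i+R_i,$$
where $R_i$ is an effective $(n-i)$-cycle supported in $B$. Taking degrees with respect to $M$ and summing gives
$$M^n=(\pi^*M)^d\cdot H^c+\sum_{i=1}^cM^{n-i}\cdot R_i.$$

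Near a general point of $V$ we have $B=V$. The cycles $R_1,\dots,R_{c-1}$ have dimension greater than $d$, so they vanish there. The coefficient of $V$ in $R_c$ is therefore the intersection multiplicity of $D_1,\dots,D_c$ along $V$. This is the Samuel multiplicity of the ideal $(s_1,\dots,s_c)\subset\mathfrak m^q$ in the regular local ring $(\mathcal O_{X,V},\mathfrak m)$, so it is at least $e(\mathfrak m^q)=q^c$.

Since $M$ is nef, it follows that $M^n\ge(\pi^*M)^d\cdot H^c+q^c(M^d\cdot V)$. Now apply (Hodge). ∎

## 3. Proof of Theorem 1

Let $W=H^0(X,kL)$ and $m_i=\lceil kt_i\rceil$. Vanishing to order $m$ at a smooth point $x$ imposes at most $\binom{m+n-1}{n}$ conditions. By (RR),
$$n!\,\dim W_{m_i}(x)\ge k^n(N-t_i^n)-O(k^{n-1}),\tag{2}$$
uniformly in $x$. In particular, these spaces are nonzero for large $k$.

Take $U$ from Lemma 2. For $x\in U$ put $B_i=\operatorname{Bs}W_{m_i}(x)$, so that
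$$x\in B_1\subset B_2\subset\dots\subset B_n\ne X.$$
The numbers $\delta_i=\dim_xB_i$ do not depend on $x\in U$. If $\delta_1=0$, then (a) holds.

Otherwise, let $d$ be the largest index with $\delta_d\ge d$. Since $\delta_n<n$, we have $1\le d\le n-1$ and
$$d\le\delta_d\le\delta_{d+1}\le d.$$
So $B_d$ and $B_{d+1}$ share a $d$-dimensional component $V$ through $x$. Put $c=n-d$.

Since $V\subset B_d$, Lemma 2 shows that every element of $W_{m_{d+1}}(x)$ vanishes along $V\cap U$ to order at least
$$q=m_{d+1}-m_d+1>k(t_{d+1}-t_d).$$
Let $H$ be the moving part of $W_{m_{d+1}}(x)$. Lemma 3, with $w=k(L\cdot A^{n-1})$, and (2) give
$$H^n\ge k^n\bigl(N-t_{d+1}^n-C/k\bigr),$$
where $C$ is independent of $k$ and $x$. The right side is positive for large $k$. Apply Lemma 4 to $W_{m_{d+1}}(x)$ and divide by $k^n$:
$$(t_{d+1}-t_d)^c\,(L^d\cdot V)\le N-N^{d/n}\bigl(N-t_{d+1}^n-C/k\bigr)^{c/n}.$$

For each of the finitely many values of $d$, the right side is independent of $x$ and $V$, and tends to $\varphi_c(t_{d+1})$ as $k\to\infty$. Since $L^d\cdot V$ is an integer, for all sufficiently large $k$ this inequality forces
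$$L^d\cdot V\le\bigl\lfloor\varphi_c(t_{d+1})/(t_{d+1}-t_d)^c\bigr\rfloor .$$
This proves (b). ∎

## 4. The theorems of Küchle and Steffens

**Proof of Theorem A.** Apply Theorem 1 with $t_i=\alpha-\beta_{n+1-i}$. Then $t_1=\beta_{n+1}-\beta_n$ and $t_n=\alpha$. For $c=n-d$ we have
$$t_{d+1}-t_d=\beta_{c+1}-\beta_c,\qquad t_{d+1}=\alpha-\beta_c\le\alpha.$$
In case (a), Bertini's theorem shows that a general divisor in $|kL|$ with multiplicity at least $kt_1$ at $x$ is smooth in a punctured neighbourhood of $x$. This is A(a). Case (b) gives A(b), because $\varphi_c$ is increasing. ∎

**Proof of Theorem B.** If $n=1$, then $\varepsilon(L,x)=\deg L\ge\varepsilon$ at every smooth point. Let $n\ge2$ and put
$$t_i=\varepsilon(1+\alpha_1+\dots+\alpha_{i-1}),$$
so that $t_1=\varepsilon$ and $t_n=\varepsilon\gamma$. The hypothesis says that $t_n^n\le N$, and that subvarieties through a very general point satisfy
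$$(t_{d+1}-t_d)^{n-d}\,(L^d\cdot V)\ge t_n^n\ge t_{d+1}^n\qquad(1\le d\le n-1).\tag{3}$$

To allow for the case $t_n^n=N$, we lower $t_n$ slightly. For $t\in(t_{n-1},t_n)$ close enough to $t_n$,
$$\varphi_1(t)<\frac{t-t_{n-1}}{t_n-t_{n-1}}\;t_n^n.\tag{4}$$
Indeed, if $t_n^n<N$, this follows from (1) and continuity. If $t_n^n=N$, the two sides agree at $t=t_n$, and the right side has constant slope, while
$$\varphi_1'(t)=t^{n-1}(1-t^n/N)^{1/n-1}\longrightarrow+\infty\qquad\text{as }t\uparrow t_n.$$

Fix such a $t$ and apply Theorem 1 to $t_1<\dots<t_{n-1}<t$. At a very general point of $U$, alternative (b) contradicts (3): use (1) if $d\le n-2$, and (4) if $d=n-1$. So (a) holds on all of $U$.

Let $x\in U$, and let $C$ be an irreducible curve through $x$. By (a), some divisor $D\in|kL|$ with $\operatorname{mult}_xD\ge k\varepsilon$ does not contain $C$. Therefore
$$k\,(L\cdot C)=D\cdot C\ge k\varepsilon\operatorname{mult}_xC,$$
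and $\varepsilon(L,x)\ge\varepsilon$. ∎

The proof used only the lower bound $t_{d+1}^n$ in (3). So for $d<n$, the hypothesis of Theorem B can be weakened to
$$L^d\cdot V\ge\frac{\varepsilon^d(1+\alpha_1+\dots+\alpha_d)^n}{\alpha_d^{\,n-d}}.$$

## References

[AI] F. Ambro and A. Ito, *Successive minima of line bundles*, Adv. Math. 365 (2020), 107045.

[Ba] F. Ballaÿ, *Lower bounds for Seshadri constants via successive minima of line bundles*, arXiv:2203.07149.

[EKL] L. Ein, O. Küchle and R. Lazarsfeld, *Local positivity of ample line bundles*, J. Differential Geom. 42 (1995), 193–219.

[ELN] L. Ein, R. Lazarsfeld and M. Nakamaye, *Zero-estimates, intersection theory, and a theorem of Demailly*, in Higher-Dimensional Complex Varieties (Trento, 1994), de Gruyter, 1996.

[Fj] T. Fujita, *Approximating Zariski decomposition of big line bundles*, Kodai Math. J. 17 (1994), 1–3.

[FL] M. Fulger and V. Lozovanu, *Infinitesimal successive minima, partial jets and convex geometry*, arXiv:2503.11042.

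[Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[KK] K. Kaveh and A. G. Khovanskii, *Newton–Okounkov bodies, semigroups of integral points, graded algebras and intersection theory*, Ann. of Math. 176 (2012), 925–978.

[KS] O. Küchle and A. Steffens, *Bounds for Seshadri constants*, arXiv:alg-geom/9601018.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[LM] R. Lazarsfeld and M. Mustață, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 783–835.

[Na] M. Nakamaye, *Seshadri constants at very general points*, Trans. Amer. Math. Soc. 357 (2005), 3285–3297.

[Wa] R. A. Walker, *Linear dependence of quotients of analytic functions of several variables with the least subcollection of generalized Wronskians*, Linear Algebra Appl. 408 (2005).
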